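\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\NC{\mathrm{NC}}
\def\NE{\mathrm{NE}}
\def\wt{\mathrm{wt}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\avg}{avg}

\title{Latin hypercuboids of bounded depth\\ that cannot be extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin hypercuboid of order $n$ and depth $k$ is an $n\times\dots\times n\times k$ array over $n$ symbols with no symbol repeated in a line. In dimension two, every such array can be completed to a Latin square. In higher dimensions this fails, but the known counterexamples of large order have depth about $n/2$ or more. We show that two layers can already be an obstacle: if $n$ is divisible by $5$ or $6$, then there is a noncompletable Latin hypercuboid of order $n$, depth $2$, and dimension $O(n\log n)$. This depth is the smallest possible. If $n\ge15$ is divisible by $5$ or $7$, we also construct a hypercuboid of depth $4$ to which no layer can be added. Similar bounds, depending only on $r$, hold for the multiples of any $r\ge5$.

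Keywords: Latin hypercubes, Latin hypercuboids, MDS codes, completion, switching
\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns higher-dimensional analogues of M.~Hall's theorem~\cite{Hall} that every Latin rectangle is a part of a Latin square. A \emph{Latin hypercuboid} of dimension $d$, order $n$, and depth $k$ is a $d$-dimensional array of size $n\times\dots\times n\times k$, filled with $n$ symbols so that no symbol occurs twice in an axis-parallel line. For $k=n$, it is a \emph{Latin hypercube}. A hypercuboid is \emph{extendible} if one more layer can be added to it, and \emph{completable} if it is contained in a Latin hypercube of the same order and dimension. As in~\cite{BDKOW}, we write $\NC_d(n)$ and $\NE_d(n)$ for the least depth $k<n$ of a noncompletable and of a nonextendible hypercuboid, respectively. A single layer is completed by its cyclic shifts, so
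$$2\le\NC_d(n)\le\NE_d(n)$$
whenever these numbers are defined. The problem is whether some form of Hall's theorem holds in all dimensions: must a hypercuboid be completable, or at least extendible, if its depth is small enough compared with its order?

We answer both questions in the negative. In particular, we find that $\NC_d(n)=2$ for every multiple $n$ of $5$ or $6$ and all large $d$. Let us first recall what was known.

The first noncompletable cuboids ($d=3$) are due to Hor\'ak~\cite{Horak}; they have depth $n-2$, and $n\ge8$ is a power of two. Kochol obtained examples of depth $n-2$ for all $n\ge5$~\cite{Kochol89}, and later of every depth $k$ with $n/2<k\le n-2$~\cite{Kochol95}. McKay and Wanless~\cite{MW} found several small cuboids that are at most half full and not completable, among them cuboids of sizes $5\times5\times2$ and $6\times6\times2$. Bryant, Cavenagh, Maenhaut, Pula, and Wanless~\cite{BCMPW} proved that $\NC_3(n)\le n/2$ for even $n\ge8$ and that $\NE_3(n)\le(n-1)/2$ for $n\equiv3\pmod4$, $n\ge7$. Bowtell, Devillers, K\"undgen, \'O~Cath\'ain, and Wanless~\cite{BDKOW} considered arbitrary dimension and observed that $\NC_d(n)$ and $\NE_d(n)$ do not increase with~$d$. As far as we know, for large $n$ no upper bound below $n/2-O(1)$ was available in any dimension. On the positive side, Potapov~\cite{Pot4} showed that all hypercuboids of order at most $4$ are completable. Further, as noted in~\cite{BDKOW}, a result of Casselgren, Markstr\"om, and Pham~\cite{CMP} gives $\NE_4(n)\ge\gamma n$ for some constant $\gamma>0$ if $n$ is a power of two.

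\begin{remark}
Our hypercuboids have dimension at least a constant times $n\log n$, so nothing is claimed here about fixed $d$ and growing~$n$. The construction also needs a proper divisor of $n$ and gives no information on prime orders.
\end{remark}

Section~\ref{s:def} translates the problem into the language of MDS codes and lists the known results that we use. The rest of the paper is arranged as follows.

In Section~\ref{s:cells}, we split the space of order $n=mr$ into cells of order $r$ and place independent random copies of a small code in some of them. We prove that every MDS code avoiding these copies behaves in the chosen cells almost as if it were itself composed of subcodes of order~$r$.

In Section~\ref{s:main}, we use this to carry an obstruction from order $r$ to order $mr$. A noncompletable hypercuboid keeps its depth (Theorem~\ref{th:NC}), and a nonextendible one needs a single additional layer (Theorem~\ref{th:NE}). The bounds announced above are collected in Corollary~\ref{c:main}.

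Further background on the completion of cuboids can be found in \cite{BCMPW,BDKOW}, and on subcodes of MDS codes and their switching in~\cite{PotEmb}.

\section{Preliminaries}\label{s:def}

Let $Q$ be a set of size $n$. A \emph{line} of direction $i$ in $Q^d$ is a set obtained by fixing all coordinates except the $i$th. By an \emph{MDS code} we mean a subset of $Q^d$ that meets every line in exactly one word; it has $n^{d-1}$ words. The graph of a layer of a $d$-dimensional Latin hypercuboid is an MDS code in $Q^d$, and the graphs of different layers are disjoint. We therefore identify a hypercuboid of depth $k$ with a list of $k$ pairwise disjoint MDS codes in $Q^d$. It is extendible if some MDS code is disjoint from all of them, and completable if they are members of a partition of $Q^d$ into MDS codes.

The complement of $n-1$ disjoint MDS codes is an MDS code. Hence, a noncompletable hypercuboid of depth $n-2$ is nonextendible. Our constructions start from the following cuboids.

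\begin{proposition}\label{p:small}
\begin{itemize}
\item[\rm(i)] $\NC_3(5)=\NC_3(6)=2$ {\rm\cite{MW}}.
\item[\rm(ii)] $\NE_3(r)\le r-2$ for every $r\ge5$ {\rm\cite{Kochol89}}.
\item[\rm(iii)] $\NE_3(7)\le3$ {\rm\cite{BCMPW}}.
\end{itemize}
\end{proposition}

From now on, $n=mr$, where $m,r\ge2$, and $Q=\ZZ_m\times\ZZ_r$. A word of $Q^d$ is written as a pair $(u,v)$ with $u\in\ZZ_m^d$ and $v\in\ZZ_r^d$. The sets $\{u\}\times\ZZ_r^d$ are called \emph{cells}. For $M\subseteq Q^d$ and for a function $h$ on $Q^d$, we put
$$M_u=\{v:\ (u,v)\in M\},\qquad h_u(v)=h(u,v).$$
The first part of the next proposition is the standard generalized product construction; see, e.g.,~\cite{PotEmb}. It allows us to choose the contents of different cells independently.

\begin{proposition}\label{p:product}
\begin{itemize}
\item[\rm(i)] If $G$ is an MDS code in $\ZZ_m^d$ and $D(u)$, $u\in G$, are MDS codes in $\ZZ_r^d$, then $\bigcup_{u\in G}\{u\}\times D(u)$ is an MDS code in $Q^d$.
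\item[\rm(ii)] If $M$ is an MDS code in $Q^d$, then the sum of $|M_u|$ over any line of $\ZZ_m^d$ equals $r^{d-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Given $u_j$ and $v_j$ for all $j\ne i$, the condition $u\in G$ determines $u_i$, and then $v\in D(u)$ determines $v_i$.

(ii) The union of the cells over a line of $\ZZ_m^d$ is partitioned into $r^{d-1}$ lines of $Q^d$.
\end{proof}

All functions below are complex-valued, $\langle f,g\rangle=\sum_xf(x)\overline{g(x)}$, and $\one_X$ is the indicator of a set $X$. All projections are orthogonal, and $\preceq$ is the semidefinite order on self-adjoint operators.

For functions on $\ZZ_r^d$, let $E_i$ be the operator of averaging over the $i$th coordinate, and let $E_J=\prod_{i\in J}E_i$ for $J\subseteq[d]=\{1,\dots,d\}$. Every function $f$ has the orthogonal decomposition
$$f=\sum_{S\subseteq[d]}f^S,\qquad f^S=\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i\,f .$$
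We denote by $Y_j$ the space of functions $f$ such that $f^S=0$ unless $|S|=j$. These are the eigenspaces of the Hamming scheme~\cite{Delsarte}. If an operator commutes with all permutations of the coordinates and of the symbols in each coordinate, then its matrix entries depend only on the Hamming distance. Such an operator therefore acts as a scalar on each $Y_j$.

Finally, we need the matrix Hoeffding inequality.

\begin{proposition}[Tropp {\cite[Theorem~1.3]{Tropp}}]\label{p:tropp}
Let $(X_u)$ be a finite family of independent random self-adjoint $N\times N$ matrices with $\EE X_u=0$. Suppose that $X_u^2\preceq V_u$ for fixed positive semidefinite matrices $V_u$ with $\|\sum_uV_u\|\le\theta$. Then, for every $\varepsilon>0$, the probability that $\sum_uX_u$ has an eigenvalue at least $\varepsilon$ does not exceed $Ne^{-\varepsilon^2/(8\theta)}$.
\end{proposition}

\section{Filling cells at random}\label{s:cells}

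Fix integers $r,b\ge2$ and let $d\ge b$. A \emph{frame} $\omega$ consists of a set $J\subset[d]$ of size $b-1$ and permutations $\sigma_i$ of $\ZZ_r$, one for each $i\notin J$. For an MDS code $D$ in $\ZZ_r^b$, define
$$z_\omega(v)=\sum_{i\notin J}\sigma_i(v_i),\qquad
D^\omega=\{v\in\ZZ_r^d:\ (v_J,z_\omega(v))\in D\},$$
where $v_J$ lists the coordinates from $J$ in increasing order. Then $D^\omega$ is an MDS code, and disjoint codes $D$ give disjoint codes $D^\omega$.

For $i\notin J$, an \emph{$i$-face} is a subset of $\ZZ_r^d$ obtained by fixing all coordinates outside $J\cup\{i\}$. The map $v\mapsto(v_J,z_\omega(v))$ is a bijection from any $i$-face onto $\ZZ_r^b$. It preserves lines and takes the trace of $D^\omega$ to $D$.

Let $X\subseteq\ZZ_r^d$ meet every line at most once. An $i$-face contains at most $r^{b-1}$ words of $X$, and we say that $X$ \emph{fills} the face if there are exactly $r^{b-1}$. In that case, the trace of $X$ is an MDS code in the face. Put
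$$\lambda_\omega(X)=\frac1{d-b+1}\sum_{i\notin J}
\big|\{v\in X:\ X\text{ does not fill the $i$-face containing }v\}\big| .$$
In the following proposition, the frames are chosen before the code $M$, and $M$ is not assumed to have any product structure.

\begin{proposition}\label{p:key}
For all $\eta,a>0$, there is a constant $C=C(r,b,\eta,a)$ with the following property. Let $D$ be an MDS code in $\ZZ_r^b$, let $m\ge2$, $n=mr$, $d\ge Cn\ln n$, and let $U\subseteq\ZZ_m^d$. Then there are frames $\omega(u)$, $u\in U$, such that
\begin{equation}\label{e:key}
\sum_{u\in U}\lambda_{\omega(u)}(M_u)\le\eta\sum_{u\in U}|M_u|+n^{-a}|M|
\end{equation}
for every MDS code $M$ in $Q^d$ with $M_u\cap D^{\omega(u)}=\emptyset$ for all $u\in U$.
\end{proposition}

\begin{proof}
Choose $c>0$ with $(2r+1)c\le1/2$ and $r^b(2rb+2)c\le\eta/2$, and set
$$K=\lfloor cd\rfloor,\qquad L=2rK+b,\qquad
\theta=(1-1/m)^K,\qquad\varepsilon=4\sqrt{\theta d\ln n}.$$
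If $C$ is large enough, then $K\ge4r$, $L\le d-K-b$, and
\begin{equation}\label{e:par}
r^b\Big(\frac{bL}d+\frac{K+b}{d-b+1}\Big)\le\eta,\qquad
r^b(2r+1)\varepsilon\le n^{-a}.
\end{equation}
To see the last inequality, put $x=d/n\ge C\ln n$. For large $C$, we have $\theta\le e^{-cx/2}$, and so $\varepsilon^2\le16n^2xe^{-cx/2}\le16n^{2-cC/4}$.

We choose the frames $\omega(u)$, $u\in U$, independently and uniformly at random. A family $(F_\omega)$ of projections, indexed by the frames, will be called \emph{admissible} if every $F_\omega$ annihilates the constants and has its range in $Y_0\oplus\dots\oplus Y_{d-K}$. Let $\overline F$ denote the average of $F_\omega$ over all frames. The main step is the following estimate.

\smallskip
(*) \emph{Let $(F_\omega)$ be admissible and let $s\in\{1,-1\}$. With probability greater than $1/2$, the indicator $h$ of every MDS code $M$ in $Q^d$ satisfies}
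$$s\sum_{u\in U}\big\langle(F_{\omega(u)}-\overline F)h_u,h_u\big\rangle\le\varepsilon|M|.$$

Let $P$ be the projection onto the space of functions on $Q^d$ that sum to zero along every line. It is the $d$th tensor power of the operator that subtracts the mean from a function on $Q$. Let $\iota_u$ map a function on $\ZZ_r^d$ to the same function on the cell $\{u\}\times\ZZ_r^d$, extended by zero. A block $\{u_i\}\times\ZZ_r$ occupies the fraction $1/m$ of $Q$. Computing in each coordinate separately, we get
$$\iota_u^*P\iota_u=\prod_{i=1}^d\Big(I-\frac1mE_i\Big).$$
On $Y_j$, this operator is the scalar $(1-1/m)^{d-j}$, which is at most $\theta$ for $j\le d-K$.

Put $\Delta_u=s(F_{\omega(u)}-\overline F)$ and $X_u=P\iota_u\Delta_u\iota_u^*P$. The operators $X_u$ are independent and self-adjoint, and $\EE X_u=0$. We have $\|\Delta_u\|\le1$, and the range of $\Delta_u$ lies in $Y_0\oplus\dots\oplus Y_{d-K}$. Hence,
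$$X_u^2=P\iota_u\Delta_u(\iota_u^*P\iota_u)\Delta_u\iota_u^*P
\preceq\theta P\iota_u\iota_u^*P .$$
The cells are disjoint, so the sum of the right-hand sides has norm at most~$\theta$. By Proposition~\ref{p:tropp}, the relation $\sum_uX_u\preceq\varepsilon I$ fails with probability at most $n^de^{-2d\ln n}<1/2$.

If $h=\one_M$ for an MDS code $M$, then $Ph=h-1/n$. Since $\Delta_u$ is self-adjoint and annihilates the constants, $\langle X_uh,h\rangle=\langle\Delta_uh_u,h_u\rangle$. As $\|h\|^2=|M|$, this proves~(*).

\smallskip
Next, we define two admissible families. For a frame $\omega$ and a tuple $\xi=(\xi_i)_{i\notin J}$ over $\ZZ_r$, let $W_\xi$ be the space of functions
$$v\mapsto\varphi(v_J)\prod_{i\notin J}\zeta^{\xi_i\sigma_i(v_i)},$$
where $\zeta$ is a fixed primitive $r$th root of unity and $\varphi$ is arbitrary. The spaces $W_\xi$ form an orthogonal decomposition of the space of functions on $\ZZ_r^d$. Call $\xi$ \emph{rich} if every element of $\ZZ_r$ occurs in it at least $K$ times. Let $R_\omega$ be the projection onto the sum of the $W_\xi$ with rich $\xi$. Define
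$$A_\omega f=\one_{D^\omega}\cdot R_\omega f,\qquad
B_\omega f=\sum_{|S|<L,\ S\cap J\ne\emptyset}f^S .$$

(i) \emph{The family $(A_\omega)$ is admissible, and $A_\omega f=0$ if $f$ vanishes on $D^\omega$.}
Write $D$ as the graph of a function $g:\ZZ_r^{b-1}\to\ZZ_r$. Then
$$\one_{D^\omega}(v)=\frac1r\sum_{t\in\ZZ_r}\zeta^{t(z_\omega(v)-g(v_J))}.$$
So, multiplication by $\one_{D^\omega}$ maps $W_\xi$ into the sum of the spaces $W_{\xi+(t,\dots,t)}$, $t\in\ZZ_r$. The tuples $\xi+(t,\dots,t)$ are either all rich or all not rich. Thus, this multiplication commutes with $R_\omega$. It follows that $A_\omega$ is a projection and that $A_\omega f=R_\omega(\one_{D^\omega}f)$.

A rich tuple has at least $K$ zeros, and so the functions from the corresponding $W_\xi$ are independent of at least $K$ coordinates. This gives the condition on the range. The constants are annihilated because the zero tuple is not rich.

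\smallskip
(ii) \emph{The operator $\overline A$ is a nonnegative scalar on each $Y_j$, and this scalar is at least $1/(2r)$ if $L\le j\le d-K-b$.}
Adding a constant to one of the permutations $\sigma_i$ does not change $R_\omega$, while the $r$ codes $D^\omega$ obtained in this way partition $\ZZ_r^d$. Therefore, $\overline A=\overline R/r$. Conjugation by a permutation of the coordinates, or of the symbols in a coordinate, permutes the operators $R_\omega$ and preserves their distribution. Hence, $\overline R$ is a scalar $p_j\ge0$ on $Y_j$.

To find $p_j$, let $\sigma_i$ be the identity for $i\in J$. The functions $\prod_{i=1}^d\zeta^{\xi_i\sigma_i(v_i)}$, where $\xi\in\ZZ_r^d$ has exactly $j$ nonzero entries, form an orthogonal basis of $Y_j$ consisting of eigenvectors of $R_\omega$. Taking traces, we see that $p_j$ is the probability that a uniformly random such $\xi$ is rich outside $J$.

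Suppose that $L\le j\le d-K-b$, and condition on the support of $\xi$. Outside $J$, there are at least $K$ zero entries and at least $2rK$ nonzero entries, and the latter are independent and uniform in $\ZZ_r\setminus\{0\}$. The number of occurrences of a given nonzero value has mean $\mu\ge2K$ and variance at most $\mu$. By Chebyshev's inequality, it is less than $K$ with probability at most $4/\mu\le2/K$. So, $p_j\ge1-2r/K\ge1/2$.

\smallskip
(iii) \emph{The family $(B_\omega)$ is admissible, and $\overline B\preceq(bL/d)I$.}
The first claim holds because $L\le d-K$. For the second, note that a random $J$ meets a fixed set $S$ of size less than $L$ with probability at most $bL/d$.

\smallskip
Now fix frames for which the inequality in~(*) holds both for $(A_\omega)$ with $s=-1$ and for $(B_\omega)$ with $s=1$. Let $M$ be as in the statement, and let $h=\one_M$. By~(i), $A_{\omega(u)}h_u=0$ for all $u\in U$. Then (*) and~(ii) give
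\begin{equation}\label{e:mid}
\sum_{u\in U}\ \sum_{L\le|S|\le d-K-b}\|h_u^S\|^2
\le2r\sum_{u\in U}\langle\overline Ah_u,h_u\rangle\le2r\varepsilon|M| .
\end{equation}
From (*) and~(iii), we obtain
\begin{equation}\label{e:low}
\sum_{u\in U}\|B_{\omega(u)}h_u\|^2\le\frac{bL}d\sum_{u\in U}|M_u|+\varepsilon|M| .
\end{equation}
It remains to compare these quantities with $\lambda$.

\smallskip
(iv) \emph{If $X\subseteq\ZZ_r^d$ meets every line at most once and $f=\one_X$, then}
$$r^{-b}\lambda_\omega(X)\le\|B_\omega f\|^2+\sum_{L\le|S|\le d-K-b}\|f^S\|^2+\frac{K+b}{d-b+1}|X| .$$
For $i\notin J$, put $T_i=(I-E_J)E_i$. Consider an $i$-face containing $t$ words of~$X$. On this face, $E_if$ equals $1/r$ at $tr$ points and $0$ at the others, and $E_JE_if=t/r^b$. The face therefore contributes
$$\frac tr-\frac{t^2}{r^b}=\frac{t\,(r^{b-1}-t)}{r^b}$$
to $\|T_if\|^2$. This is at least $t/r^b$ unless $X$ fills the face. Hence, $r^{-b}\lambda_\omega(X)$ does not exceed the average over $i\notin J$ of
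$$\|T_if\|^2=\sum_{S:\ S\cap J\ne\emptyset,\ i\notin S}\|f^S\|^2 .$$
The terms with $|S|<L$ sum to at most $\|B_\omega f\|^2$. A term with $|S|>d-K-b$ occurs for fewer than $K+b$ of the $d-b+1$ values of $i$. Since $\sum_S\|f^S\|^2=|X|$, claim~(iv) follows.

\smallskip
Summing~(iv) over $X=M_u$, $u\in U$, and using \eqref{e:mid}, \eqref{e:low}, and \eqref{e:par}, we get~\eqref{e:key}.
\end{proof}

\section{Noncompletable and nonextendible hypercuboids}\label{s:main}

To prevent completion, it is enough to put all the layers in the same cells.

\begin{theorem}\label{th:NC}
Suppose that there is a noncompletable Latin hypercuboid of dimension $b$, order $r$, and depth $k$. Then there is a constant $C=C(r,b)$ such that $\NC_d(n)\le k$ whenever $n=mr$, $m\ge2$, and $d\ge Cn\ln n$.
\end{theorem}

\begin{proof}
Let $D_1,\dots,D_k\subset\ZZ_r^b$ be the given hypercuboid, and let $U$ be any MDS code in $\ZZ_m^d$. Apply Proposition~\ref{p:key} with $D=D_1$, $\eta=r^{-b}/3$, and $a=b+2$. By Proposition~\ref{p:product}(i), the sets
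$$M^{(t)}=\bigcup_{u\in U}\{u\}\times D_t^{\omega(u)},\qquad t=1,\dots,k,$$
are pairwise disjoint MDS codes. Suppose that MDS codes $M^{(k+1)},\dots,M^{(n)}$ complete them to a partition of $Q^d$.

Consider a cell over $U$ and an $i$-face in it, with respect to the frame of that cell. The first $k$ codes form a copy of $D_1,\dots,D_k$ in the face, and the other codes partition the rest of it. Since $D_1,\dots,D_k$ is not completable, one of the other codes meets the face without filling it. For each admissible direction $i$, that is, each $i\notin J$, a cell has $r^{d-b}$ such faces. Therefore,
$$\sum_{t=k+1}^n\ \sum_{u\in U}\lambda_{\omega(u)}(M^{(t)}_u)\ge m^{d-1}r^{d-b}.$$
On the other hand, \eqref{e:key} bounds the same sum from above by
$$\eta\,m^{d-1}r^d+n^{-a}n^d=m^{d-1}r^d(\eta+mn^{-a})<m^{d-1}r^{d-b},$$
because $mn^{-a}\le n^{-b-1}\le r^{-b}/4$. This is a contradiction.
\end{proof}

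The hypercuboid just constructed is extendible, since a new layer can avoid all the cells over $U$. To prevent extension, we choose $U$ so that no MDS code can avoid these cells.

\begin{theorem}\label{th:NE}
Suppose that there is a nonextendible Latin hypercuboid of dimension $b$, order $r$, and depth $k<r$. Then there is a constant $C=C(r,b)$ such that $\NE_d(n)\le k+1$ whenever $n=mr$, $m\ge3$, and $d\ge Cn\ln n$.
\end{theorem}

\begin{proof}
Given permutations $\pi_{ti}$ of $\ZZ_m$, where $t\in[k+1]$ and $i\in[d]$, define
$$s_t(u)=\sum_{i=1}^d\pi_{ti}(u_i),\qquad G_t=\{u\in\ZZ_m^d:\ s_t(u)=0\}.$$
Each $G_t$ is an MDS code. Let $U$ be the set of words that lie in exactly $k$ of these $k+1$ codes. We first prove the following.

\smallskip
(*) \emph{If $C$ is large enough, then the permutations can be chosen so that}
$$\sum_{u\in U}|M_u|\ge\frac{|M|}{2m^k}$$
\emph{for every MDS code $M$ in $Q^d$.}

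\smallskip
Consider the function
$$\psi=\sum_{t=1}^{k+1}\ \prod_{t'\ne t}\one_{G_{t'}}-km\prod_{t=1}^{k+1}\one_{G_t}$$
on $\ZZ_m^d$. It equals $1$ on $U$, equals $k+1-km<0$ on $\bigcap_tG_t$, and vanishes elsewhere. So, $\psi\le\one_U$.

Let $\rho$ be a primitive $m$th root of unity. For $\alpha\in\ZZ_m^{k+1}$, let $\wt(\alpha)$ be the number of nonzero entries of $\alpha$, and put
$$e_\alpha(u)=\rho^{\sum_t\alpha_ts_t(u)}=\prod_{i=1}^de_{\alpha,i}(u_i),\qquad
e_{\alpha,i}(x)=\rho^{\sum_t\alpha_t\pi_{ti}(x)}.$$
Substituting $\one_{G_t}=\frac1m\sum_{y\in\ZZ_m}\rho^{ys_t}$ in the definition of $\psi$, we find
\begin{equation}\label{e:psi}
\psi=m^{-k}\sum_\alpha\big(1-\wt(\alpha)\big)e_\alpha .
\end{equation}
In particular, the terms of weight $1$ vanish.

For an MDS code $M$, put $\phi(u)=|M_u|/r^{d-1}\in[0,1]$. By Proposition~\ref{p:product}(ii), the function $\phi-1/m$ sums to zero along every line. Write $\avg$ for the mean value of a function, and set $\beta_{\alpha,i}=|\avg e_{\alpha,i}|^2$. Then $|\avg e_\alpha|^2=\prod_i\beta_{\alpha,i}$. The projection of $e_\alpha$ onto the functions with zero line sums is $\prod_i(e_{\alpha,i}(u_i)-\avg e_{\alpha,i})$, and the mean of its squared modulus is $\prod_i(1-\beta_{\alpha,i})$. By the Cauchy--Schwarz inequality,
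\begin{equation}\label{e:gamma}
|\avg(\phi e_\alpha)|\le\gamma_\alpha,\qquad\text{where}\quad
\gamma_\alpha=\prod_{i=1}^d\beta_{\alpha,i}^{1/2}+\prod_{i=1}^d(1-\beta_{\alpha,i})^{1/2}.
\end{equation}
Note that $\gamma_\alpha$ does not depend on $M$.

Choose the $\pi_{ti}$ independently and uniformly at random. If $x\ne y$ and $\alpha_t\ne0$, then $\EE\rho^{\alpha_t(\pi_{ti}(x)-\pi_{ti}(y))}=-1/(m-1)$. Hence,
$$\EE\beta_{\alpha,i}=\frac1m+\frac{m-1}m\Big(\frac{-1}{m-1}\Big)^{\wt(\alpha)}.$$
For $m\ge3$ and $\wt(\alpha)\ge2$, this number lies between $3/(4m)$ and $1/2$. By independence and Jensen's inequality,
$$\EE\gamma_\alpha\le2^{-d/2}+e^{-3d/(8m)}\le2e^{-3d/(8m)}$$
for such $\alpha$. So, the permutations can be fixed in such a way that
$$m^{-k}\sum_{\wt(\alpha)\ge2}\big(\wt(\alpha)-1\big)\gamma_\alpha\le2km\,e^{-3d/(8m)}\le\frac1{2m^{k+1}},$$
where the last inequality holds for large $C$. Now \eqref{e:psi} and \eqref{e:gamma} give, for every~$M$,
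$$\avg(\phi\one_U)\ge\avg(\phi\psi)\ge\frac1{m^{k+1}}-\frac1{2m^{k+1}}.$$
Multiplying by $m^dr^{d-1}=m|M|$, we obtain~(*).

\smallskip
Let $D_1,\dots,D_k\subset\ZZ_r^b$ be the given hypercuboid. Apply Proposition~\ref{p:key} to the set $U$ from~(*), with $D=D_1$, $\eta=1/2$, and $a=k+2$. We define
$$M^{(t)}=\bigcup_{u\in G_t}\{u\}\times D(t,u),\qquad t=1,\dots,k+1,$$
where the codes $D(t,u)$ are as follows. If $u\in U$, then the $k$ codes $D(t,u)$ with $u\in G_t$ are $D_1^{\omega(u)},\dots,D_k^{\omega(u)}$, in any order. If $u\notin U$, then $D(t,u)=\{v:\ v_1+\dots+v_d\equiv t\pmod r\}$.

\smallskip
(i) \emph{The sets $M^{(t)}$ form a Latin hypercuboid.} They are MDS codes by Proposition~\ref{p:product}(i). They are disjoint in the cells over $U$ because $D_1,\dots,D_k$ are disjoint, and in the other cells because $k+1\le r$.

\smallskip
(ii) \emph{This hypercuboid is not extendible.} Suppose that an MDS code $M$ is disjoint from all the $M^{(t)}$. For $u\in U$, the set $M_u$ fills no $i$-face, since its trace in such a face would extend $D_1,\dots,D_k$. Thus, $\lambda_{\omega(u)}(M_u)=|M_u|$, and \eqref{e:key} yields
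$$\sum_{u\in U}|M_u|\le2n^{-k-2}|M|<\frac{|M|}{2m^k},$$
contrary to~(*).
\end{proof}

Applying the two theorems to the cuboids of Proposition~\ref{p:small}, we obtain the announced bounds.

\begin{corollary}\label{c:main}
There are constants $C$ and $C(r)$, $r\ge5$, such that the following holds.
\begin{itemize}
\item[\rm(i)] If $n$ is divisible by $5$ or $6$ and $d\ge Cn\ln n$, then $\NC_d(n)=2$.
\item[\rm(ii)] If $n\ge15$ is divisible by $5$ or $7$ and $d\ge Cn\ln n$, then $\NE_d(n)\le4$.
\item[\rm(iii)] If $r\ge5$ divides $n$, $n\ge3r$, and $d\ge C(r)\,n\ln n$, then $\NE_d(n)\le r-1$.
\end{itemize}
\end{corollary}

The orders $n=5,6$ in~(i) do not need Theorem~\ref{th:NC}: if $D_1,D_2$ is noncompletable, then so is $D_1^\omega,D_2^\omega$, as one sees in any $i$-face.

By~(iii) with $r=8$, we have $\NE_d(2^s)\le7$ for all $s\ge5$ and large $d$. So, the linear lower bound known in dimension four for these orders has no analogue that is uniform in the dimension. Moreover, the density of the integers with no divisor between $5$ and $R$ tends to zero as $R$ grows. Hence, for any function $f(n)\to\infty$, the inequality $\min_d\NE_d(n)\le f(n)$ holds for a set of orders $n$ of density one.

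Our method leaves the following questions open.

\begin{problem}
Is $\min_d\NC_d(n)=2$ for every $n\ge5$? In particular, is $\min_d\NC_d(p)$ bounded as $p$ runs over the primes $p\ge5$?
\end{problem}

\begin{problem}
Are there nonextendible hypercuboids of depth $2$ or $3$ and arbitrarily large order? How slowly can $d$ grow with $n$ if $\NE_d(n)$ is to stay bounded?
\end{problem}

\end{document}
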